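\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\HH}{\mathbf H}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
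\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title[Hyperquot schemes and Yangians in all types]{Hyperquot schemes and Yangians in all types\\ via quivers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A quiver of curves has a smooth curve at each vertex and a finite correspondence on each arrow. The degrees of the correspondences form a generalised Cartan matrix. We prove two groups of results:
\begin{enumerate}
\item In every finite type, we find a PBW basis for the cohomological Hall algebra of torsion representations. We identify this algebra with the positive half of a Yangian, for any projective curve in types ADE and for covers of the affine line in all types.
\item For every Cartan matrix, we construct smooth Hyperquot schemes whose cohomology is an irreducible graded module for operators satisfying shifted Yangian relations, and we give a basis of this module.
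\end{enumerate}
In type A this recovers the action constructed by Kaushik \cite{K} and confirms the expectation, stated there, that its positive half comes from a Hall algebra. The main tool is a reflection functor for sheaves on curves. Roots of different lengths arise from ramified covers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Sheaves on curves and Yangians}
Let $V$ be a vector bundle on a smooth projective complex curve $C$. Marian and Negu\c t \cite{MN} showed that a shifted Yangian of $\mathfrak{sl}_2$ acts on the cohomology of the Quot schemes of finite length quotients of $V$. Kaushik \cite{K} passed to flags $E_n\subseteq\dots\subseteq E_1\subseteq V$ and obtained $\mathfrak{sl}_{n+1}$.

Two questions remain. The first is to find the algebra of creation operators intrinsically, without reference to $V$. In \cite[\S1.5]{K} it is expected to come from the cohomological Hall algebra of chains of torsion sheaves on $C$. The second is whether the other Lie algebras also act on the ordinary cohomology of smooth projective moduli spaces of sheaves on curves. We answer both by letting the curve depend on the vertex of the Dynkin diagram.

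\subsection{Quivers of curves}
\begin{defn}
A \emph{quiver of curves} $Q$ consists of:
\begin{enumerate}
\item an acyclic quiver on $\{1,\dots,n\}$ without multiple arrows;
\item a smooth connected curve $C_i$ for each vertex;
\item for each arrow $i\to j$, a non-empty reduced divisor $Z_{ij}\subset C_i\times C_j$, finite over both factors, and a line bundle $L_{ij}$ on $C_i\times C_j$.
\end{enumerate}
\end{defn}
Let $Z_{ji}$ be the transpose of $Z_{ij}$ and $Z_{ii}$ the diagonal, and put $Z_{ij}=\emptyset$ for distinct non-adjacent vertices. Write $\delta_{ij}=[Z_{ij}]$, and $K_i$ for the canonical bundle of $C_i$ or its first Chern class. For an arrow put $\kappa_{ij}=c_1(L_{ij})-K_i$. The Cartan matrix of $Q$ is
\[
a_{ii}=2,\qquad a_{ij}=-\deg(Z_{ij}\to C_j)\quad(i\neq j).
\]
We work in either of two settings.
\begin{itemize}
\item[(P)] All $C_i$ are projective. Every generalised Cartan matrix occurs, already for $C_i=\mathbb P^1$.
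\item[(A)] We start from a symmetrisable matrix, with $(\alpha_i,\alpha_j)=\epsilon_ia_{ij}$ for positive integers $\epsilon_i$. We take $C_i=\mathbb A^1$ and $Z_{ij}=\{t_i^{-a_{ij}}=t_j^{-a_{ji}}\}$. All cohomology is $\mathbb G_m$-equivariant, and $\hbar$ is twice a generator of $H^2_{\mathbb G_m}(\mathrm{pt},\mathbb Z)$. The weights on $C_i$ and on the trivial bundles $L_{ij}$ are chosen so that
\begin{equation}\label{weights}
K_i=-\delta_{ii}=\epsilon_i\hbar,\qquad \delta_{ij}=2\kappa_{ij}=(\alpha_i,\alpha_j)\hbar\quad(i\to j).
\end{equation}
\end{itemize}

Let $p,q$ be the projections of $Z_{ij}$ to $C_i,C_j$. They are finite and flat, so
\[
\Phi_{ij}=p_*(L_{ij}\otimes q^*(-))
\]
is an exact functor from sheaves on $C_j$ to sheaves on $C_i$. A \emph{representation} $M$ consists of coherent sheaves $M_i$ on $C_i$ and maps $M_i\to\Phi_{ij}M_j$. Let $\Rep Q$ be the abelian category of representations by torsion sheaves. The dimension vector of $M$ is $\sum_i\operatorname{length}(M_i)\alpha_i$.

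\subsection{The Hall algebra and the positive half of the Yangian}
Let $\MM_d$ be the stack of objects of $\Rep Q$ of dimension $d$. The Borel--Moore homology
\[
\HH=\bigoplus_d\HH_d,\qquad \HH_d=H^{BM}_{-*}(\MM_d),
\]
is a graded algebra under the Hall product. Since $\MM_{\alpha_i}=C_i\times B\mathbb G_m$, each $\phi\in H^*(C_i)[x]$ gives an element $e_i(\phi)\in\HH_{\alpha_i}$.

We use the following shorthand. The symbols $e_i[x]e_j[y]$ and $e_j[y]e_i[x]$ denote the linear maps on $H^*(C_i\times C_j)[x,y]$ which send $\phi(x)\otimes\psi(y)$ to $e_i(\phi)e_j(\psi)$ and to $(-1)^{|\phi||\psi|}e_j(\psi)e_i(\phi)$ respectively. A factor written in front multiplies the argument. Longer words are read in the same way.

\begin{thm}\label{relations}
For every quiver of curves, the following relations hold in $\HH$:
\begin{gather}
(x-y+\delta_{ii})\,e_i[x]e_i[y]=(x-y-\delta_{ii})\,e_i[y]e_i[x],\tag{Y1}\label{Y1}\\
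(y-x+\kappa_{ij})\,e_i[x]e_j[y]=(y-x+\kappa_{ij}-\delta_{ij})\,e_j[y]e_i[x]\quad(i\to j),\tag{Y2}\label{Y2}\\
e_i[x]e_j[y]=e_j[y]e_i[x]\quad\text{on classes that restrict to zero on }Z_{ij}.\tag{Y3}\label{Y3}
\end{gather}
For adjacent $i,j$ and $m=1-a_{ij}$ we also have
\begin{equation}
\sum_{a=0}^m(-1)^a\binom ma e_i[x_1]\cdots e_i[x_a]\,e_j[y]\,e_i[x_{a+1}]\cdots e_i[x_m]=0\tag{Y4}\label{Y4}
\end{equation}
on classes that are symmetric in the $m$ factors $H^*(C_i)[x_a]$.
\end{thm}

In setting (A), these are by \eqref{weights} the Drinfeld relations defining the positive half $Y^+_\hbar(\mathfrak g)$ of the Yangian.

Suppose instead that all $C_i$ equal one projective curve $C$, and that each arrow carries the diagonal and the trivial line bundle. We write $Y^+_C(\mathfrak g)$ for the algebra with generators $e_i(\phi)$, linear in $\phi$, and relations \eqref{Y1}--\eqref{Y4}. In type A these are the relations among the creation operators of \cite{K}, together with the condition that commutators are supported on the diagonal. To compare \eqref{Y2}, note that $K_i+\delta_{ij}$ restricts to zero on the diagonal.

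\begin{thm}\label{hall}
Suppose that the Cartan matrix is of finite type, with Lie algebra $\mathfrak g$.
\begin{enumerate}
\item The algebra $\HH$ is generated by the $e_i(\phi)$. There are an ordering $\beta_1,\dots,\beta_N$ of the positive roots, vertices $i_1,\dots,i_N$, and degree preserving linear maps
\[
\mathsf E_k:H^*(C_{i_k})[x]\to\HH_{\beta_k}
\]
such that the ordered monomials in the $\mathsf E_k(\phi)$ form a basis of $\HH$.
\item In types ADE, over any smooth projective curve $C$, we have $\HH\cong Y^+_C(\mathfrak g)$.
\item In setting (A), for every finite type, we have $\HH\cong Y^+_\hbar(\mathfrak g)$ as $\QQ[\hbar]$-algebras.
\end{enumerate}
\end{thm}
These statements concern the whole Hall algebra, and no localisation is involved.

\subsection{Hyperquot schemes of arbitrary type}
Number the vertices so that $i\to j$ implies $i>j$. Fix vector bundles $V_i$ on $C_i$, possibly zero, and equivariant in setting (A). The \emph{Hyperquot scheme} $X$ of $(Q,V)$ parameterises successive choices of subsheaves of finite colength
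\[
E_i\subseteq W_i:=V_i\oplus\bigoplus_{i\to j}\Phi_{ij}E_j,\qquad i=1,\dots,n.
\]
Put $r_i=\rk E_i$ and $n_i(d)=d_i+\sum_{i\to j}a_{ij}d_j$. Let $X_d\subseteq X$ be the locus where $W_i/E_i$ has length $n_i(d)$ for all $i$. It is smooth, and it is projective in setting (P).

The chain $n\to\dots\to1$ over one curve, with $V_1=V$ and the other $V_i$ zero, gives the schemes of \cite{K}. For a new example, take a cover $\pi:\tilde C\to C$ and consider pairs
\[
E_1\subseteq V\ \text{ on }C,\qquad E_2\subseteq\pi^*E_1\ \text{ on }\tilde C.
\]
This has type $B_2$ if $\deg\pi=2$ and type $G_2$ if $\deg\pi=3$.

Let $\mathcal Z_i$ parameterise pairs $E'\subseteq E$ in $X$ which differ only at the vertex $i$, with $E_i/E_i'$ of length one. It has maps $\pi_-$, $\pi_+$, $\pi_C$ recording $E$, $E'$ and the support point. Let $\lambda$ be the first Chern class of the line bundle with fibre $E_i/E_i'$. For $\phi\in H^*(C_i)[x]$ define operators on $H^*(X)=\bigoplus_dH^*(X_d)$ by
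\[
e_i(\phi)=\pi_{+*}\big(\phi(\lambda)\cdot\pi_-^*(-)\big),\qquad f_i(\phi)=\pi_{-*}\big(\phi(\lambda)\cdot\pi_+^*(-)\big).
\]
In setting (A) we extend scalars to $\QQ(\hbar)$ and define $\pi_{-*}$ and $\int_{C_i}$ by localisation. Finally, let $U_i=\bigoplus_{k\to i}\Phi^l_{ki}E_k$, where $\Phi^l$ is the left adjoint of $\Phi$, and set
\begin{equation}\label{AB}
A_i(z)=\frac{c(W_i,z+K_i)}{c(E_i,z+K_i)},\qquad B_i(z)=\frac{c(U_i,z)}{c(E_i,z)},\qquad h_i(z)=A_i(z)B_i(z).
\end{equation}
These series have coefficients in $H^*(X\times C_i)$.

\begin{thm}\label{action}
Let $Q$ be any quiver of curves.
\begin{enumerate}
\item The operators $e_i(\phi)$ extend to an action of $\HH$ on $H^*(X)$. The $f_i(\phi)$ satisfy \eqref{Y1}--\eqref{Y4} with all products reversed. We have $[e_i(\phi),f_j(\psi)]=0$ for $i\neq j$, and
\begin{equation}\label{ef}
[e_i(\phi),f_i(\psi)]=-\int_{C_i}\Res_z\ \phi(z)\psi(z)h_i(z).
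\end{equation}
\item In setting (A), the $e_i,f_i,h_i$ define an action of the shifted Yangian $Y_\mu(\mathfrak g)$ of the Kac--Moody algebra $\mathfrak g$, with $\mu_i=\rk V_i-\sum_ja_{ji}r_j$.
\end{enumerate}
\end{thm}

\subsection{A basis, and irreducibility}
Let $\iota_i$ be the dimension vector with $n_i(\iota_i)=1$ and $n_k(\iota_i)=0$ for $k\ne i$. Its $i$-th coordinate is $1$. Hence $\phi\in H^*(C_i)[x]$ pulls back to $\MM_{\iota_i}$, and we can define
\[
b_i(\phi)=\phi\cap[\MM_{\iota_i}]^{\vir}\in\HH.
\]
We will see that this is a polynomial in the elements $e_j(\psi)$.

\begin{thm}\label{basis}
The vectors $u_n\cdots u_1|0\rangle$, where $u_i$ runs over the ordered monomials in the $b_i(x^s\gamma)$ with $0\le s<r_i$, form a basis of $H^*(X)$. No proper non-zero subspace of $H^*(X)$ is both graded by $d$ and stable under all the $e_i(\phi)$ and $f_i(\phi)$.
\end{thm}

\begin{cor}
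In setting (P), with $g_i$ the genus of $C_i$,
\[
\sum_{d,k}\dim H^k(X_d)\,t^dz^k=\prod_{i=1}^n\prod_{s=0}^{r_i-1}\frac{(1+t^{\iota_i}z^{2s+1})^{2g_i}}{(1-t^{\iota_i}z^{2s})(1-t^{\iota_i}z^{2s+2})}.
\]
In setting (A), $H^*(X)$ is a simple graded $Y_\mu(\mathfrak g)$-module with character $\prod_i(1-t^{\iota_i})^{-r_i}$.
\end{cor}

\begin{rem}
Two things are not proved here. We do not claim that \eqref{Y1}--\eqref{Y4} are a complete set of relations for covers of projective curves, or in infinite type. We also do not extend the commuting operators of \cite{MN,K}: our basis depends on an ordering.
\end{rem}

\subsection{Related works}
\begin{enumerate}
\item \emph{One vertex.} Jindal and Lim \cite{JL} determined the Hall algebra of torsion sheaves on one curve, and its action on Quot schemes. They report that for projective curves the shuffle description is also in unpublished work of Schiffmann and Vasserot. We use these results as input.
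\item \emph{Preprojective algebras.} In setting (A) and types ADE, $\HH$ is a preprojective Hall algebra, and Theorem \ref{hall}(3) is known; see \cite{YZ1,SV}. For other finite types the relevant quivers with relations come from \cite{GLS}. Yang and Zhao \cite{YZ2} verified Yangian relations in the associated shuffle algebra. Non-symmetric quantum loop groups act on critical K-theory in \cite{VV}.
\item \emph{Coulomb branches.} Nakajima and Weekes \cite{NW} encode symmetrisers by ramified covers of a formal disc. Actions of Coulomb branch algebras related to our setting (A) appear in \cite{HKW,BT}. Our tower $X$ is modelled on the quiver flag varieties of \cite{Cr}.
\item \emph{Methods.} Reflection functors go back to \cite{BGP,DR}. The analogue of the PBW decomposition for ordinary Dynkin quivers is due to Rim\'anyi \cite{Ri}. Computing Hecke operators by residues on tautological classes is a method of Negu\c t \cite{Ne}, also used in \cite{MN,JL}.
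\end{enumerate}

\subsection{Organisation of the article}
Section \ref{geometry} contains the geometry. Theorems \ref{relations} and \ref{hall} are proved in Section \ref{sec:hall}, Theorem \ref{action} in Section \ref{sec:action}, and Theorem \ref{basis} in Section \ref{sec:basis}.

\subsection{Notations and conventions}
We work over $\mathbb C$, with rational coefficients. Commutators and symmetric powers follow the Koszul sign rule. In setting (A), bases of $\HH$ are taken over $\QQ[\hbar]$. Universal sheaves carry the names of the sheaves they parameterise. We put $c(E,z)=\sum_s(-1)^sc_s(E)z^{\rk E-s}$. Rational functions are expanded at infinity, and $\Res_z$ is the coefficient of $z^{-1}$. The unit of $H^*(X_0)$ is $|0\rangle$.

Fix an ordered homogeneous basis $\{\gamma\}$ of each $H^*(C_i)$, and order the $x^s\gamma$ first by $s$ and then by $\gamma$. An \emph{ordered monomial} has non-decreasing factors and no repeated odd factor. In Theorem \ref{hall}, factors are ordered first by $k$.

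\section{Geometry of Some Moduli Spaces of Representations}\label{geometry}

\subsection{The stacks $\MM_d$}\label{stacks}
By duality for finite maps, the left and right adjoints of $\Phi_{ij}$ are
\begin{equation}\label{adjoints}
\begin{aligned}
\Phi^l_{ij}&=q_*\big(L_{ij}^{-1}\otimes K_i(Z_{ij})\otimes p^*(-)\big),\\
\Phi^r_{ij}&=q_*\big(L_{ij}^{-1}\otimes K_j(Z_{ij})\otimes p^*(-)\big).
\end{aligned}
\end{equation}
The functor $\Phi_{ij}$ multiplies lengths by $-a_{ij}$ and ranks by $-a_{ji}$. Morphisms and extensions of representations are computed by
\begin{equation}\label{rhom}
\RHom(M,N)=\operatorname{Cone}\Big(\bigoplus_i\RHom(M_i,N_i)\to\bigoplus_{i\to j}\RHom(M_i,\Phi_{ij}N_j)\Big)[-1].
\end{equation}
For $M,N\in\Rep Q$ this complex lies in degrees $[0,2]$ and has Euler characteristic zero. We write $S_i(T)$ for the representation with $T$ at $i$ and zero elsewhere.

The stack $\mathfrak C_d=\prod_i\Coh_{d_i}(C_i)$ of tuples of torsion sheaves is smooth of dimension zero. We give $\MM_d$ the derived structure of the total space of $\bigoplus_{i\to j}\RHom(M_i,\Phi_{ij}M_j)$ over $\mathfrak C_d$. It is quasi-smooth of virtual dimension zero.

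Let $\MM_{a_1,\dots,a_k}$ be the derived stack of flags $0=F_0\subseteq\dots\subseteq F_k$ whose subquotients $G_s=F_s/F_{s-1}$ have dimensions $a_s$. There are maps
\[
\MM_{a_1}\times\dots\times\MM_{a_k}\xleftarrow{\ \mathfrak q\ }\MM_{a_1,\dots,a_k}\xrightarrow{\ \mathfrak p\ }\MM_{a_1+\dots+a_k}.
\]
The map $\mathfrak p$ is representable and proper. Its tangent complex is an iterated extension of the $\RHom(G_s,G_t)$ with $s<t$. The map $\mathfrak q$ is a tower of total spaces of the complexes $\RHom(G_t,F_{t-1})[1]$, so it is quasi-smooth of relative virtual dimension zero.

The Hall product is $\mathfrak p_*\mathfrak q^!$, with the virtual pull-back of \cite{Kh}. As in \cite{KV,PS}, base change shows that every bracketing of a $k$-fold product is given by this diagram. The map $\mathfrak q^!$ preserves virtual classes.

A \emph{tautological class} is a polynomial in the homogeneous components of the classes $\int_{C_i}\operatorname{ch}(M_i)\gamma$. By Grothendieck--Riemann--Roch, the corresponding classes of $\Phi_{ij}M_j$ and $\Phi^l_{ij}M_i$ are tautological too.

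\subsection{One curve}\label{onecurve}
We use the following known facts.
\begin{enumerate}
\item[(T1)] Pull-back along the direct sum map identifies $H^*(\Coh_m(C))$ with the invariants $(H^*(C)[x]^{\otimes m})^{S_m}$. This ring consists of tautological classes \cite{He,JL}.
\item[(T2)] The Hall product of $\phi_1,\dots,\phi_m\in H^*(C)[x]$ is
\[
\sum_{\sigma\in S_m}\sigma\Big(\phi_1\otimes\dots\otimes\phi_m\prod_{s<t}\Big(1+\frac{\Delta_{st}}{x_t-x_s}\Big)\Big),
\]
where $\Delta_{st}$ is a diagonal class. See \cite[Theorem 2]{JL}. In setting (A) this is the equivariant form of the formula of \cite{KS} for the Jordan quiver.
\item[(T3)] Let $W$ be a vector bundle on a smooth quasi-projective curve $C$. Then $H^*(\Coh_m(C))\to H^*(\Quot_m(W))$ is surjective. The ordered monomials in the creation operators $e(x^s\gamma)$ with $s<\rk W$, applied to $|0\rangle$, form a basis of $\bigoplus_mH^*(\Quot_m(W))$ \cite[Theorem 4]{JL}.
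\end{enumerate}
The part of (T2) of highest degree in the $x_s$ is plain symmetrisation. So the ordered monomials in the $x^s\gamma$ form a basis of the Hall algebra of one curve.

\begin{lem}\label{spherical}
If $\tau$ is pulled back from $\mathfrak C_d$, then $\tau\cap[\MM_d]^{\vir}$ lies in the subalgebra generated by the $e_i(\phi)$.
\end{lem}
\begin{proof}
Arrows decrease the numbering. Hence each representation has exactly one flag of type $(d_1\alpha_1,\dots,d_n\alpha_n)$, and $\RHom(G_s,G_t)=0$ for $s<t$. Thus $\mathfrak p$ is an isomorphism of derived stacks. Our class is therefore a sum of products of elements of the $\HH_{d_i\alpha_i}$, and (T2) applies to these.
\end{proof}

\subsection{Reflection functors}\label{reflection}
Let $i$ be a source of $Q$. Define $s_iQ$ by reversing the arrows at $i$ and attaching $\Phi^r_{ij}$ to the new arrow $j\to i$. By \eqref{adjoints}, this is again a quiver of curves with the same Cartan matrix. The data on the new arrows amount to a map $\bigoplus_j\Phi_{ij}N_j\to N_i$.

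Call $M\in\Rep Q$ \emph{injective at $i$} if $M_i\to\bigoplus_j\Phi_{ij}M_j$ is injective. Call $N\in\Rep s_iQ$ \emph{surjective at $i$} if $\bigoplus_j\Phi_{ij}N_j\to N_i$ is surjective. Both conditions are closed under extensions. Taking the cokernel, respectively the kernel, gives mutually inverse exact equivalences between the two subcategories. They act on dimension vectors by the simple reflection $s_i$.

Both conditions are open, and both constructions preserve flatness and commute with base change. So the corresponding classical open substacks are isomorphic. This isomorphism preserves the subring of tautological classes, because $[N_i]=\sum_j[\Phi_{ij}M_j]-[M_i]$ in K-theory.

Until the end of \S\ref{strata}, assume that $Q$ has finite type. The longest element of the Weyl group has a reduced word $s_{i_1}\cdots s_{i_N}$ in which $i_k$ is a source of $Q_{k-1}=s_{i_{k-1}}\cdots s_{i_1}Q$ for every $k$ \cite{DR,Sp}. The positive roots are
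\[
\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}.
\]
Put $\cA_0=\Rep Q$ and $R_0=\mathrm{id}$. Inductively, let $\cA_k$ consist of those $M\in\cA_{k-1}$ for which $R_{k-1}M$ is injective at $i_k$, and let $R_kM$ be the reflection of $R_{k-1}M$. Then $R_k$ is an equivalence of exact categories from $\cA_k$ onto a subcategory $\cB_k\subseteq\Rep Q_k$. Both $\cA_k$ and $\cB_k$ are closed under extensions.

\begin{lem}\label{image}
\begin{enumerate}
\item If $K\subseteq N$ both lie in $\cB_k$, then so does $N/K$.
\item $S_{i_k}(T)\in\cB_{k-1}$ for every torsion sheaf $T$ on $C_{i_k}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The quotient is surjective at $i_k$. Reflect the exact sequence back and use induction on $k$.

(2) By closure under extensions we may assume that $T$ has length one. Reflect $S_{i_k}(T)$ back one step at a time, and suppose that we have reached $N\in\Rep Q_l$ with $l\ge1$. Then $\operatorname{End}N=\mathbb C$. Also $\dim N\ne\alpha_{i_l}$, because the word is reduced.

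If $N$ were not surjective at $i_l$, it would have a quotient $S_{i_l}(\cO_c)$ with $c$ in the support of $N_{i_l}$. As $i_l$ is a sink of $Q_l$, the same object embeds in $N$. The composite would be a non-zero endomorphism which is not invertible. Hence $N$ is surjective at $i_l$, and we can continue.
\end{proof}

Let $\cP_k\subseteq\cA_{k-1}$ consist of the objects $R_{k-1}^{-1}S_{i_k}(T)$. It is equivalent to the category of torsion sheaves on $C_{i_k}$. Its objects are exactly the objects of $\cA_{k-1}$ with dimension in $\NN\beta_k$.

\begin{lem}\label{filtration}
\begin{enumerate}
\item $M\in\cA_k$ if and only if $\Hom(P,M)=0$ for all $P$ in $\cP_1,\dots,\cP_k$. Moreover $\cA_N=0$.
\item Each $M\in\cA_{k-1}$ has a subobject $F\in\cP_k$ with $M/F\in\cA_k$. Every subobject of $M$ with dimension in $\NN\beta_k$ belongs to $\cP_k$ and is contained in $F$.
\item $\Ext^2(M,P)=0$ for $M\in\cA_{k-1}$ and $P\in\cP_k$.
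\end{enumerate}
\end{lem}
\begin{proof}
(1) An object is injective at a source $i$ exactly when it receives no non-zero map from any $S_i(T)$. This gives the first claim by induction. The functor $R_N$ acts on dimension vectors by the longest element, which makes positive vectors negative. So $\cA_N=0$.

(2) Let $T$ be the kernel of the outgoing map of $R_{k-1}M$ at $i_k$. By Lemma \ref{image}, the subobject $S_{i_k}(T)$ and the quotient by it lie in $\cB_{k-1}$. Applying $R_{k-1}^{-1}$ produces $F$. By (1), $\cA_{k-1}$ is closed under subobjects. So a subobject with dimension in $\NN\beta_k$ lies in $\cP_k$, and it maps to zero in $M/F$.

(3) The functor $R_{k-1}$ preserves $\Hom$ and $\Ext^1$. Euler characteristics vanish on both sides, so it also preserves $\dim\Ext^2$. We may therefore take $P=S_i(T)$ with $i$ a source. Then the second sum in \eqref{rhom} is zero.
\end{proof}

\subsection{The stratification of $\MM_d$}\label{strata}
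Let $\mathfrak P_{k,m}\subseteq\MM_{m\beta_k}$ be the locus of objects of $\cP_k$. By \S\ref{reflection} it is open and isomorphic to $\Coh_m(C_{i_k})$. Its derived structure is trivial by Lemma \ref{filtration}(3). By (T1), every class in $H^*(\mathfrak P_{k,m})$ is the restriction of a tautological class on $\MM_{m\beta_k}$.

By Lemma \ref{filtration}, each $M$ has a unique flag with $G_k\in\cP_k$ for $k=1,\dots,N$. We call it the canonical flag, and write $\dim G_k=\nu_k(M)\beta_k$. Let $\mathfrak S_\nu\subseteq\MM_d$ be the locus where $\nu(M)=\nu$. Order the finitely many $\nu$ with $\sum\nu_k\beta_k=d$ lexicographically. Let $\mathfrak p_\nu,\mathfrak q_\nu$ be the maps for flags of type $(\nu_1\beta_1,\dots,\nu_N\beta_N)$.

\begin{prop}\label{stratification}
The union $\mathfrak S_{\ge\nu}$ is closed and contains the image of $\mathfrak p_\nu$. We have
\[
\mathfrak p_\nu^{-1}(\mathfrak S_\nu)=\mathfrak q_\nu^{-1}\Big(\prod_k\mathfrak P_{k,\nu_k}\Big).
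\]
Over this locus, $\mathfrak p_{\nu*}\mathfrak q_\nu^!$ is an isomorphism
\[
\bigotimes_kH^*(\Coh_{\nu_k}(C_{i_k}))\xrightarrow{\ \sim\ }H^{BM}_{-*}(\mathfrak S_\nu).
\]
\end{prop}
\begin{proof}
Take a flag $F_\bullet$ of this type in $M$, and suppose that $F_{k-1}$ agrees with the canonical flag. Apply Lemma \ref{filtration}(2) to $M/F_{k-1}$. It gives $\nu_k\le\nu_k(M)$, with equality exactly when $F_k$ is canonical as well. Hence $\nu\le\nu(M)$, with equality exactly when the whole flag is canonical.

It follows that $\mathfrak S_{\ge\nu}$ is the union of the images of the proper maps $\mathfrak p_{\nu'}$ with $\nu'\ge\nu$, so it is closed. The equality of preimages follows too. Over $\mathfrak S_\nu$, the map $\mathfrak p_\nu$ is representable and proper with one-point fibres, so $\mathfrak p_{\nu*}$ is an isomorphism. By Lemma \ref{filtration}(3), $\mathfrak q_\nu$ restricts to a tower of vector bundle stacks, so $\mathfrak q_\nu^!$ is an isomorphism.
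\end{proof}

\subsection{The Hyperquot schemes $X_d$}\label{hyperquot}
By definition, $X_d$ is a tower of relative Quot schemes of points of the vector bundles $W_i$. When non-empty, it is therefore smooth of dimension $\sum r_in_i(d)$, and it is projective over $\prod_i\Sym^{n_i(d)}C_i$. In setting (A) its fixed locus is projective. In both settings the Poincar\'e pairing on $H^*(X_d)$ is thus defined and non-degenerate.

Each step of the tower is a topological fibre bundle. In setting (P) it is smooth and proper. In setting (A) it is Zariski locally trivial, because a vector bundle on $S\times\mathbb A^1$, with $S$ smooth, is trivial locally on $S$ \cite{Li}.

Define bundles $I_i=V_i\oplus\bigoplus_{i\to j}\Phi_{ij}I_j$. With the projections as structure maps, they form a representation $I$. Then $X_d$ parameterises the subrepresentations $E\subseteq I$ for which $T=I/E$ is torsion of dimension $d$. The complex $\RHom(E,T)$ lies in degrees $[0,1]$ and has Euler characteristic $\sum r_in_i(d)=\dim X_d$. So the derived Quot scheme coincides with $X_d$.

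\begin{lem}\label{taut}
Every class in $H^*(X_d)$ is a tautological class of $T$.
\end{lem}
\begin{proof}
By (T1) and (T3), the tautological classes of $W_i/E_i$ span the cohomology of the fibres of the $i$-th step. We have $[W_i/E_i]=[T_i]-\sum_{i\to j}[\Phi_{ij}T_j]$. Now apply the Leray--Hirsch theorem.
\end{proof}

\subsection{Nested Hyperquot schemes}\label{nested}
Let $X_{a,d}$ be the open locus of surjections $E\to N$ in the total space of $\RHom(E,N)$ over $\MM_a\times X_d$. It is quasi-smooth over this base, of relative virtual dimension $\sum r_in_i(a)$. Taking the kernel $E'$ gives a proper map $X_{a,d}\to X_{a+d}$. Virtual pull-back followed by push-forward defines
\[
\HH_a\otimes H^*(X_d)\to H^*(X_{a+d}).
\]
This is an action. Indeed, by base change both ways of acting by a product are given by the locus of surjections in the total space of $\RHom(E,F_2)$ over $\MM_{a,b}\times X_d$.

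\begin{prop}\label{hecke}
The element $e_i(\phi)\in\HH$ acts by the operator of the same name. For a polynomial $P$ with coefficients in $H^*(X\times C_i)$,
\[
(\pi_+\times\pi_C)_*P(\lambda)=-\Res_zP(z)A_i(z),\qquad(\pi_-\times\pi_C)_*P(\lambda)=\Res_zP(z)B_i(z).
\]
\end{prop}
\begin{proof}
The classical scheme underlying $X_{\alpha_i,d}$ is the part of $\mathcal Z_i$ over $X_d$. It is the tower defining $X_{d+\alpha_i}$, with the step $E_i'\subseteq W_i$ replaced by the two steps $E_i'\subseteq E_i\subseteq W_i$. So it is empty, or smooth of dimension $\dim X_{d+\alpha_i}$. This is the virtual dimension, and the first claim follows.

Over $X_d\times C_i$, this scheme is the zero locus of $U_i\to E_i\to\cO(1)$ in the bundle of one-dimensional quotients of $E_i$. Here we used \eqref{rhom} and adjunction. Over $X_{d+\alpha_i}\times C_i$, it is the locus of lines in $E_i'\otimes K_i^{-1}$ which map to zero in $W_i\otimes K_i^{-1}$, and $\lambda$ is the class of the line; compare \cite[\S2.2]{K}. Both zero loci are empty or of the expected dimension. The formulas follow by pushing forward the two Euler classes from these projective bundles.
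\end{proof}

\section{The Hall Algebra}\label{sec:hall}

\subsection{The quadratic relations: \eqref{Y1}--\eqref{Y3}}
Let $i=j$ and write $\delta=\delta_{ii}$. By (T2), the two products multiply their argument by $1+\delta/(y-x)$ and by $1+\delta/(x-y)$ respectively, and then symmetrise. Relation \eqref{Y1} follows from
\[
(x-y+\delta)\frac{y-x+\delta}{y-x}=(x-y-\delta)\frac{x-y+\delta}{x-y}.
\]
The two kernels differ by a multiple of $\delta$, which gives \eqref{Y3}. For distinct non-adjacent vertices, both $\mathfrak p$ and $\mathfrak q$ are isomorphisms, so the elements commute.

Now let $i\to j$. Let $\mathscr L_i,\mathscr L_j$ be the tautological line bundles on $\mathfrak C_{\alpha_i+\alpha_j}$, with first Chern classes $x,y$. Resolving $\cO_{Z_{ij}}$ gives
\[
\RHom(M_i,\Phi_{ij}M_j)=\big[\mathcal N\to\mathcal N(Z_{ij})\big],\qquad\mathcal N=\mathscr L_j\otimes\mathscr L_i^{-1}\otimes L_{ij}\otimes K_i^{-1}(-Z_{ij}),
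\]
in degrees $0$ and $1$. Hence $\MM_{\alpha_i+\alpha_j}$ is the divisor $D_0+D_1$ in the total space of $\mathcal N$. Here $D_0$ is the zero section and $D_1$ is the preimage of $Z_{ij}$.

The product $e_j[y]e_i[x]$ is cap product with $[D_0]+[D_1]$, while $e_i[x]e_j[y]$ is cap product with $[D_0]$. This proves \eqref{Y3}. Intersecting the two divisors in either order gives
\[
c_1(\mathcal N)\cap[D_1]=[D_0\cap D_1]=\delta_{ij}\cap[D_0].
\]
As $c_1(\mathcal N)=y-x+\kappa_{ij}-\delta_{ij}$, this is \eqref{Y2}.

\subsection{The Serre relations: \eqref{Y4}}
Put $d=m\alpha_i+\alpha_j$. By (T1), a symmetric argument is pulled back from $\mathfrak C_d$. By the projection formula it suffices to evaluate \eqref{Y4} on the class $1$. This gives an element $\Sigma\in H^{BM}_0(\MM_d)$.

A point of $\MM_d$ has $M_j=\cO_c$ for some $c\in C_j$. Let $D_c\subset C_i$ be the fibre of $Z_{ij}$ over $c$. It has degree $m-1$, and it is reduced for all but finitely many $c$. The structure map lies in a space isomorphic to $\Hom(M_i,\cO_{D_c})$ or $\Hom(\cO_{D_c},M_i)$, according to the orientation. Let $\mathfrak U$ be the open locus on which $D_c$ and $M_i$ are reduced and the structure map is non-zero at each point of $D_c\cap\operatorname{Supp}M_i$.

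We claim that the complement of $\mathfrak U$ has negative dimension. Stratify by the local isomorphism types of $M_i$, and count contributions to the dimension. We use that a torsion sheaf of length $l$ has an automorphism group of dimension at least $l$, with equality only if it is cyclic.
\begin{itemize}
\item The sheaf $M_j$ contributes $0$ on the locus where $D_c$ is reduced, and $-1$ elsewhere.
\item A local summand of $M_i$ of length $l$ away from $D_c$ contributes at most $1-l$.
\item A local summand of length $l$ at a point of $D_c$ has no moduli, and its structure map moves in a space of dimension at most $l$. So it contributes at most $0$. If $D_c$ is reduced, that dimension is the number of generators of the summand. The contribution is then negative unless $l=1$ and the map is non-zero.
\end{itemize}
This proves the claim. It now suffices to show that $\Sigma|_{\mathfrak U}=0$.

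Suppose that $i\to j$. Take a point of $\mathfrak U$ at which $k$ of the $m$ points of $M_i$ lie on $D_c$; thus $k\le m-1$. A flag for the $a$-th term of \eqref{Y4} is an ordering of the $m$ points in which the first $a$ lie off $D_c$. For such a flag, \eqref{rhom} gives $\RHom(G_s,G_t)=0$ whenever $s<t$. Hence $\mathfrak p$ is finite \'etale over $\mathfrak U$, of degree $\binom{m-k}{a}a!\,(m-a)!$ at our point. The coefficient of the virtual class in $\Sigma$ near this point is therefore
\[
\sum_a(-1)^a\binom ma\binom{m-k}{a}a!\,(m-a)!=m!\sum_a(-1)^a\binom{m-k}{a}=0.
\]
If $j\to i$, the last $m-a$ points must lie off $D_c$, and the same argument applies with $a$ replaced by $m-a$. This completes the proof of Theorem \ref{relations}.

\subsection{Proof of Theorem \ref{hall}(1)}
For each basis element $\phi$ of $H^*(C_{i_k})[x]=H^*(\mathfrak P_{k,1})$, choose a homogeneous tautological class $\tau$ restricting to $\phi$. Set
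\[
\mathsf E_k(\phi)=\tau\cap[\MM_{\beta_k}]^{\vir}.
\]
By Lemma \ref{spherical}, these elements are polynomials in the $e_i(\psi)$. So it remains to prove the statement about the basis.

Let $P\in\cP_k$. A subobject of $P$ with dimension in $\NN\beta_k$ lies in $\cP_k$, by Lemma \ref{filtration}(2). It corresponds to a subsheaf on $C_{i_k}$, so the quotient also lies in $\cP_k$. Restriction to the open sets $\mathfrak P_{k,m}$ is therefore an algebra homomorphism from $\bigoplus_m\HH_{m\beta_k}$ to the Hall algebra of $C_{i_k}$. By \S\ref{onecurve}, the ordered monomials of length $m$ in the $\mathsf E_k(\phi)$ restrict to a basis of $H^*(\mathfrak P_{k,m})$.

By Proposition \ref{stratification} and (T1), the Borel--Moore homology of each $\mathfrak S_\nu$ is pure. Hence the connecting maps in the long exact sequences of the stratification vanish. So $\HH_d$ is filtered by the groups $H^{BM}(\mathfrak S_{\ge\nu})$, with graded pieces $H^{BM}(\mathfrak S_\nu)$.

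Consider the ordered monomials with $\nu_k$ factors of index $k$ for each $k$. By the same proposition, they lie in $H^{BM}(\mathfrak S_{\ge\nu})$ and map to a basis of $H^{BM}(\mathfrak S_\nu)$. Letting $\nu$ vary, we obtain a basis of $\HH_d$. \qed

\subsection{Proof of Theorem \ref{hall}(2) and (3)}
By Theorem \ref{relations} and part (1), the algebra defined by the relations surjects onto $\HH$. Both algebras are graded by dimension vector and cohomological degree, with finite-dimensional pieces. It suffices to bound the graded dimension of the source by that of $\HH$.

For (3), we use the PBW theorem for Yangians; see \cite{Le} and \cite[Appendix B]{FT}. It says that the algebra $Y^+_\hbar(\mathfrak g)$ defined by the positive Drinfeld relations has a $\QQ[\hbar]$-basis of ordered monomials in root vectors. There is one root vector of degree $2s$ for each positive root and each $s\ge0$. This matches part (1).

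For (2), put $B=H^*(C)[x]$ and filter $Y^+_C(\mathfrak g)$ by the total degree in $x$. In the associated graded algebra, \eqref{Y1}--\eqref{Y3} imply that $[e_i(b),e_j(b')]$ depends only on the product $bb'$. For $i=j$, antisymmetry then forces this bracket to vanish. So the associated graded algebra is a quotient of $U(\mathfrak l)$, where the Lie superalgebra $\mathfrak l$ has generators $e_i(b)$ and the following relations:
\begin{enumerate}
\item[(a)] $[e_i(b),e_j(b')]=0$ if $i$ and $j$ are equal or not adjacent;
\item[(b)] $[e_i(b),e_j(b')]=[e_i(bb'),e_j(1)]$ if they are adjacent;
\item[(c)] $[e_i(b),[e_i(b'),e_j(b'')]]=0$ if they are adjacent.
\end{enumerate}
The next lemma and the PBW theorem for Lie superalgebras give the required bound.

\begin{lem}
If $\theta$ is not a root, then $\mathfrak l_\theta=0$. If $\theta$ is a positive root, there is a degree preserving surjection $E_\theta:B\to\mathfrak l_\theta$ such that $[e_i(b),E_\beta(b')]=\pm E_\theta(bb')$ whenever $\theta=\alpha_i+\beta$ for a positive root $\beta$. The sign depends only on $i$ and $\beta$.
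\end{lem}
\begin{proof}
We suppress Koszul signs and induct on the height of $\theta$. Heights one and two are clear. In larger height, $\mathfrak l_\theta$ is spanned by brackets $v=[e_i(b),E_\beta(b')]$, where $\beta$ is a non-simple positive root. We have $(\beta,\alpha_i)\in\{-1,0,1\}$, and $\theta$ is a root only in the first case. In the first two cases below, write $\beta=\alpha_j+\gamma$ with $(\beta,\alpha_j)=1$; then $j\ne i$.

\emph{Case $(\beta,\alpha_i)=-1$.} If $j$ is not adjacent to $i$, the Jacobi identity gives
\[
v=\pm[e_j(1),E_{\gamma+\alpha_i}(bb')].
\]
If $j$ is adjacent to $i$, then $(\gamma,\alpha_i)=0$. So $e_i$ commutes with $E_\gamma$, and
\[
v=\pm[[e_i(bb'),e_j(1)],E_\gamma(1)].
\]
In both cases $v$ depends only on $bb'$. Now suppose that $\theta-\alpha_{i'}$ is a root for some $i'\ne i$. Then $(\beta,\alpha_{i'})=1-(\alpha_i,\alpha_{i'})$, and this is at most $1$. Hence $i'$ is not adjacent to $i$, and we may take $j=i'$. The first formula shows that $i$ and $i'$ define the same map $E_\theta$ up to sign.

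\emph{Case $(\beta,\alpha_i)=0$.} If $j$ is not adjacent to $i$, then $e_i$ commutes with $e_j$ and with $E_\gamma$, so $v=0$. Otherwise $(\gamma,\alpha_i)=1$, and $\eta=\gamma-\alpha_i$ is a positive root with $(\eta,\alpha_j)=0$. Bracket relation (c), with $b''=1$, against $E_\eta(c)$. Two of the four terms vanish, since $\eta+\alpha_j$ and $\eta+2\alpha_i$ are not roots. What remains is
\[
[e_i(b),E_\beta(b'c)]+[e_i(b'),E_\beta(bc)]=0.
\]
Taking $b=b'=1$ gives $[e_i(1),E_\beta(c)]=0$ for all $c$. Taking only $b'=1$ then gives $v=0$.

\emph{Case $(\beta,\alpha_i)=1$.} Here $v=\pm[e_i(b),[e_i(b'),E_\gamma(1)]]$ with $\gamma=\beta-\alpha_i$. If $\gamma$ is simple, this vanishes by (c). Otherwise write $\gamma=\alpha_j+\eta$ with $(\gamma,\alpha_j)=1$; again $j\neq i$. If $j$ is not adjacent to $i$, move $e_j$ to the outside and use that $\eta+2\alpha_i$ is not a root. If $j$ is adjacent to $i$, then $(\eta,\alpha_i)=0$. So $e_i$ commutes with $E_\eta$, and (c) gives $v=0$.
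\end{proof}

\section{The Yangian Action}\label{sec:action}

The action of $\HH$ was constructed in \S\ref{nested}, so the operators $e_i(\phi)$ satisfy \eqref{Y1}--\eqref{Y4}. The operators $f_i(\phi)$ are their adjoints for the Poincar\'e pairing, and hence satisfy the reversed relations.

\subsection{The $e,f$ commutation relations}
By Lemma \ref{taut}, it suffices to apply the operators to a universal polynomial $\Psi$ in tautological classes. Let $\tau^\pm_{i,z}\Psi$ be the result of the substitution
\[
[T_i]\mapsto[T_i]\pm[\mathscr L\otimes\cO_c],\qquad c_1(\mathscr L)=z,
\]
where $c$ varies in an extra copy of $C_i$. These substitutions commute with one another. Proposition \ref{hecke} gives
\begin{equation}\label{residues}
\begin{aligned}
e_i(\phi)\Psi&=-\int_{C_i}\Res_z\,\phi(z)A_i(z)\,\tau^-_{i,z}\Psi,\\
f_j(\psi)\Psi&=\phantom{-}\int_{C_j}\Res_w\,\psi(w)B_j(w)\,\tau^+_{j,w}\Psi.
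\end{aligned}
\end{equation}
These formulas hold on every component of the target, even when the source is empty. Since $[E_i]=[I_i]-[T_i]$, the right hand sides are again universal polynomials. So we may compose the formulas.

We claim that there is a single rational function $R_{ij}$ with
\begin{equation}\label{R}
\tau^-_{i,z}B_j(w)=R_{ij}\,B_j(w),\qquad\tau^+_{j,w}A_i(z)=R_{ij}\,A_i(z),
\end{equation}
namely
\[
R_{ii}=1+\frac{\delta_{ii}}{w-z},\qquad R_{ij}=1-\frac{\delta_{ij}}{w-z+\kappa_{ij}}\ \ (i\to j),\qquad R_{ij}=1\ \text{ otherwise}.
\]
Indeed, a line bundle of class $u$, restricted to a divisor of class $\delta$, has Chern polynomial $(t-u)/(t-u+\delta)$ in the variable $t$. For $i=j$, the two factors in \eqref{R} are therefore
\[
\frac{w-z+\delta_{ii}}{w-z}\qquad\text{and}\qquad\frac{z+K_i-w}{z+K_i-w+\delta_{ii}}.
\]
They agree because $\delta_{ii}(\delta_{ii}+K_i)=0$.

For $i\to j$, the first substitution adds to $U_j$ a line bundle on $Z_{ij}$ of class $z-\kappa_{ij}+\delta_{ij}$, by \eqref{adjoints}. The second subtracts from $W_i$ a line bundle on $Z_{ij}$ of class $w+\kappa_{ij}+K_i$. Both give the stated factor. In the remaining cases neither series changes.

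By \eqref{residues}, both compositions of $e_i(\phi)$ and $f_j(\psi)$ are given, up to the Koszul sign, by
\[
-\int_{C_i\times C_j}\Res_z\Res_w\ \phi(z)\psi(w)\,R_{ij}\,A_i(z)B_j(w)\,\tau^-_{i,z}\tau^+_{j,w}\Psi.
\]
The function $R_{ij}$ is expanded for $|w|\gg|z|$ in $e_if_j$, and for $|z|\gg|w|$ in $f_je_i$. Taking $\Res_w$ against the difference of the two expansions of $1/(w-u)$ substitutes $w=u$. There are three cases.

If $R_{ij}=1$, the commutator is zero.

If $i=j$, we substitute $w=z$ and restrict to the diagonal. There the two substitutions cancel, and we obtain \eqref{ef}.

If $i\to j$, we substitute $w=z-\kappa_{ij}$ and restrict to $X\times Z_{ij}$. It suffices to show that $A_i(z)B_j(w)$ then becomes a polynomial, for in that case the residue in $z$ vanishes. The counit of $p^*p_*$ exhibits $L_{ij}\otimes q^*E_j$ as a quotient bundle of $p^*W_i$. The dual of the counit of $q^*q_*$, together with \eqref{adjoints}, exhibits $L_{ij}^{-1}\otimes p^*E_i$ as a subbundle of $q^*U_j$. As $z+K_i=w+c_1(L_{ij})$, both factors in
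\[
A_i(z)B_j(w)=\frac{c(W_i,z+K_i)}{c(L_{ij}\otimes E_j,z+K_i)}\cdot\frac{c(U_j,w)}{c(L_{ij}^{-1}\otimes E_i,w)}
\]
are Chern polynomials of vector bundles. This proves Theorem \ref{action}(1).

\subsection{The shifted Yangian}
We now work in setting (A). Up to rescaling the generators, the following is the definition of \cite[Appendix B]{BFN}, written for a symmetrisable matrix.

\begin{defn}
The algebra $Y_\mu(\mathfrak g)$ over $\QQ(\hbar)$ is generated by elements $e_i(x^s)$ and $f_i(x^s)$ for $s\ge0$, and by the mutually commuting coefficients of series $h_i(z)=z^{\mu_i}+\text{(lower terms)}$. The relations are \eqref{Y1}--\eqref{Y4},
\begin{equation}\label{he}
h_j(w)\,e_i[x]=\frac{w-x+\hbar(\alpha_i,\alpha_j)/2}{w-x-\hbar(\alpha_i,\alpha_j)/2}\ e_i[x]\,h_j(w),
\end{equation}
the same relations for the $f_i$ with all products reversed, and
\[
[e_i(x^s),f_j(x^t)]=\begin{cases}(\epsilon_i\hbar)^{-1}\Res_zz^{s+t}h_i(z)&i=j,\\0&i\ne j.\end{cases}
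\]
\end{defn}

\begin{proof}[Proof of Theorem \ref{action}(2)]
The series $h_i$ of \eqref{AB} is monic of degree
\[
\rk W_i+\rk U_i-2r_i=\rk V_i-\sum_ja_{ji}r_j=\mu_i.
\]
The last relation follows from part (1), since $\int_{C_i}1=-1/K_i$. It remains to check \eqref{he}; its version for $f_i$ then follows by adjunction.

On $\mathcal Z_i$ we have $\pi_-^*h_j=\tau^-_{i,\lambda}\pi_+^*h_j$. Computing Chern polynomials as in \eqref{R}, we find that $h_j(w)/\tau^-_{i,x}h_j(w)$ equals
\[
\frac{w-x+K_i}{w-x-K_i},\qquad\frac{w-x+\kappa_{ij}}{w-x+\kappa_{ij}-\delta_{ij}},\qquad\frac{w-x-\kappa_{ji}+\delta_{ji}}{w-x-\kappa_{ji}}
\]
for $i=j$, $i\to j$ and $j\to i$ respectively, and equals $1$ otherwise. By \eqref{weights}, each of these is the fraction in \eqref{he}.
\end{proof}

\section{A Basis for the Cohomology}\label{sec:basis}

We now prove Theorem \ref{basis}.

\subsection{Step I: The basis}
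Let $X^{(i)}\subseteq X$ be the union of the $X_d$ with $n_k(d)=0$ for all $k>i$. Then $X^{(0)}$ is a point and $X^{(n)}=X$. The map $X^{(i)}\to X^{(i-1)}$ is the relative Quot scheme of points of $W_i$.

Let $X_d\subseteq X^{(i)}$, and consider a point $E'\subseteq E$ of $X_{\iota_i,d}$. For $k<i$ we have $E_k'=E_k$. For $k>i$ we have $E_k=W_k$ and $E_k'=W_k'$, so these sheaves are determined by the earlier ones. The point is thus given by $E$ and an arbitrary subsheaf $E_i'\subseteq E_i$ of colength one.

This scheme is smooth of dimension $\dim X_d+r_i$, which is its virtual dimension. Consequently $b_i(\phi)$ acts on $H^*(X^{(i)})$ as the creation operator $e(\phi)$ of the relative Quot scheme.

This operator is linear over $H^*(X^{(i-1)})$. It commutes with restriction to fibres, since the correspondence is smooth over $X^{(i-1)}$. Apply the monomials $u_i$ to the unit class of a component of $X^{(i-1)}$. By (T3), the resulting classes restrict to a basis of the cohomology of each fibre.

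By the Leray--Hirsch theorem, the vectors $u_iv$ form a basis of $H^*(X^{(i)})$ when $v$ runs over a basis of $H^*(X^{(i-1)})$. The first assertion of Theorem \ref{basis} follows by induction on $i$.

\subsection{Step II: Irreducibility}
By Step I and Lemma \ref{spherical}, the operators $e_i(\phi)$ generate $H^*(X)$ from $|0\rangle$. Suppose that a stable graded subspace contains a non-zero $v\in H^*(X_d)$. The Poincar\'e pairing is non-degenerate, so some word $u$ in the $e_i(\phi)$ satisfies $\langle u|0\rangle,v\rangle\ne0$.

The adjoint of $u$ is, up to sign, a word in the $f_i(\phi)$. It sends $v$ to a non-zero multiple of $|0\rangle$. The subspace therefore contains $|0\rangle$, and so it is all of $H^*(X)$. \qed

\end{document}
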